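# The growth in density of a set of multiples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a set of integers in $[1,n]$ and let $m>n$. Erdős asked whether the proportion of multiples of $A$ among the integers up to $m$ is always less than twice their proportion up to $n$. We show that the largest possible ratio of these proportions is asymptotic to $\log n/\log\log n$. More precisely, we find this largest ratio asymptotically, in terms of Buchstab's function, whenever $m/n\to\infty$, and we find its order of magnitude when $m/n$ is fixed. We also show that Erdős's inequality survives up to a logarithm of the density: if the proportion up to $n$ is $\delta$, then the proportion up to any $m\ge n^2$ is $\ll\delta\log(2/\delta)$.

## 1. Introduction

For a finite non-empty set $A$ of positive integers, let $M(A,x)$ be the number of positive integers up to $x$ that are divisible by some element of $A$. Put $d(A,x)=M(A,x)/x$ and let $d(A,\infty)$ be its limit as $x\to\infty$. When $A$ consists of one integer $a$, it is immediate that

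$$d(A,m)<2\,d(A,n)\qquad\text{for all } m>n\ge\max A. \tag{1.1}$$

The choice $n=2a-1$, $m=2a$ shows that the constant 2 cannot be lowered.

Erdős [4] asked whether (1.1) holds for every $A$; see also [6, E5] and [2, Problem 488]. It has been known since Besicovitch [1] that the density of a set of multiples can *fall* by an arbitrarily large factor beyond its last generator. The question is how far it can *rise*. We therefore study

$$K(n,m)=\max_{\emptyset\ne A\subseteq[1,n]}\frac{d(A,m)}{d(A,n)}.$$

We recall that a counterexample to the constant 2, made of the smooth numbers in an interval, was announced in 2026 in the online discussion of the problem. We believe it is due to D. Gessel, but have not been able to verify this reference. We claim no novelty for the mere failure of (1.1), nor for the idea of using smooth numbers. We know of no earlier determination of the order of $K(n,m)$.

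Our main result is an asymptotic formula. In it $\omega$ is Buchstab's function, the continuous function with $\omega(u)=1/u$ on $[1,2]$ and $(u\omega(u))'=\omega(u-1)$ for $u>2$.

**Theorem 1.1. —** *When $n$ and $m/n$ both tend to infinity, we have*

$$K(n,m)\sim\omega\!\left(1+\frac{\log(m/n)}{\log\log n}\right)\frac{\log n}{\log\log n}.$$

*Moreover, with $\gamma$ denoting Euler's constant,*

$$\sup_{m>n}K(n,m)\sim\frac{\log n}{\log\log n},\qquad K(n,\infty)\sim e^{-\gamma}\frac{\log n}{\log\log n}.$$

Thus (1.1) fails with any constant in place of 2.

The upper bound is proved in Section 2. We classify the multiples of $A$ according to their largest divisor $b\le n$ that is itself a multiple of $A$. The cofactor of $b$ has no prime factor up to $n/b$. An argument of Chebyshev's type then bounds the sum of $1/b$, over those $b$ that are not close to $n$, by about $d(A,n)\log n$.

The lower bound, proved in Section 3, requires sets for which that argument loses nothing. Our generators are products of a smooth number and exactly $k-1$ primes from a short interval. Most of their multiples up to $n$ acquire one more such prime, and so arise about $k$ times, whereas multiples obtained from larger primes arise only once. Generators with a fixed number of prime factors in a short interval were used by Cilleruelo, Ramana and Ramaré [3] to produce dense sets with few quotients. Here we compare two consecutive layers of such products, and choose the smooth factor so that it absorbs multiplication by small primes.

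The same sets show that the density can rise almost at once.

**Theorem 1.2. —** *For every fixed $T>1$ and all sufficiently large $n$ we have*

$$K(n,Tn)\asymp_T\frac{\log n}{\log\log n}.$$

In Section 4 we ask what remains of (1.1) when the constant may depend on $d(A,n)$ but not on $n$.

**Theorem 1.3. —** *Let $A$ be a non-empty set of integers in $[1,n]$ and put $\delta=d(A,n)$. Then for every $m\ge n^2$, including $m=\infty$, we have*

$$d(A,m)\ll\delta\log(2/\delta),$$

*with an absolute implied constant.*

Proposition 4.1 shows that this is best possible up to a factor $\log\log(1/\delta)$. We do not close that gap, nor do we determine the constant in Theorem 1.2.

In what follows $p$ is a prime and $\theta(t)=\sum_{p\le t}\log p$. An integer is $y$-smooth if it has no prime factor above $y$, and $\Psi(x,y)$ counts the $y$-smooth integers in $[1,x]$. We write $\Phi(x,y)$ for the number of integers in $[1,x]$ with no prime factor up to $y$. Whenever $m>n$ are given, we put

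$$T=\frac mn,\qquad \tau=\frac{\log T}{\log\log n}.$$

## 2. Proof of the Upper Bound

We use the following classical facts [7, Chapter III.6]. We have $\frac12\le\omega\le1$, and $\omega(u)\to e^{-\gamma}$ as $u\to\infty$. Uniformly for $x\ge y\ge2$,

$$\Phi(x,y)=\frac{x\,\omega(\log x/\log y)-y}{\log y}+O\!\left(\frac{x}{\log^2y}\right). \tag{2.1}$$

Since $\omega$ is continuous and has a limit at infinity, we also have

$$\sup_{\substack{v,v'\ge0\\ |v'-v|\le\epsilon(1+v)}}\big|\omega(1+v')-\omega(1+v)\big|\longrightarrow0\qquad(\epsilon\to0). \tag{2.2}$$

Let $A$ be a non-empty set of integers in $[1,n]$, and let $B$ be the set of its multiples in $[1,n]$. Put $\delta=d(A,n)$, so that $|B|=\delta n$.

**Lemma 2.1. —** *Every multiple of $A$ can be written as $br$, where $b\in B$ and $r$ has no prime factor up to $n/b$. In particular,*

$$M(A,m)\le\sum_{b\in B}\Phi(m/b,\,n/b). \tag{2.3}$$

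*Proof. —* A multiple $v$ of $A$ has a divisor in $B$. Let $b$ be the largest such divisor. If a prime $p\le n/b$ divided $v/b$, then $bp$ would be a larger one. ∎

**Lemma 2.2. —** *We have $\sum_{b\in B}\theta(n/b)\le|B|\log n$.*

*Proof. —* When $b\in B$ and $p\le n/b$, the integer $w=bp$ lies in $B$, and the pair $(w,p)$ determines $b$. Hence the sum is at most $\sum_{w\in B}\sum_{p\mid w}\log p\le|B|\log n$. ∎

The next lemma identifies the values of $b$ that carry the greatest weight in (2.3).

**Lemma 2.3. —** *For each $L>0$, the function $v\mapsto\omega(1+L/v)/v$ is decreasing on $(0,\infty)$.*

*Proof. —* With $w=1+L/v$, the function equals $(w-1)\omega(w)/L$. So it suffices to show that $(w-1)\omega(w)$ increases with $w$. On $[1,2]$ it equals $1-1/w$. For $w>2$ its derivative is

$$\frac{\omega(w)}{w}+\Big(1-\frac1w\Big)\omega(w-1)>0. \qquad∎$$

**Proposition 2.1. —** *As $n\to\infty$ we have, uniformly for $m>n$,*

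$$K(n,m)\le\big(\omega(1+\tau)+o(1)\big)\frac{\log n}{\log\log n}.$$

*Proof. —* Put $t_0=\log n/(\log\log n)^2$. Each term of (2.3) with $b>n/t_0$ is at most $m/b<mt_0/n$. These terms therefore contribute at most $m\delta t_0$.

Now let $b\le n/t_0$ and put $t=n/b$, so that $m/b=Tt$. By (2.1) and Lemma 2.3,

$$\Phi(Tt,t)\le\frac mb\left(\frac{\omega(1+\log T/\log t_0)}{\log t_0}+O\Big(\frac1{\log^2t_0}\Big)\right).$$

Since $\log t_0\sim\log\log n$, it follows from (2.2) that the expression in large brackets is $(\omega(1+\tau)+o(1))/\log\log n$. By Lemma 2.2 and the prime number theorem,

$$\sum_{b\in B,\ b\le n/t_0}\frac1b\le(1+o(1))\,\delta\log n. \tag{2.4}$$

Substituting these estimates in (2.3) and dividing by $m\delta$, we obtain

$$\frac{d(A,m)}{d(A,n)}\le t_0+\big(\omega(1+\tau)+o(1)\big)\frac{\log n}{\log\log n}.$$

The term $t_0$ is absorbed by the error term. ∎

## 3. Counterexamples

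We shall construct sets for which (2.4) is nearly an equality. The first lemma supplies their smooth factors. It finds a range of bounded ratio that contains a substantial part of the reciprocal sum of all the smooth numbers from that range onwards.

**Lemma 3.1. —** *Let $0<\eta<\frac14$ and $H>1$. Put $h=\min(H,2)$ and $C=4/(1-h^{-\eta})$. There is $c_1>0$, depending only on $\eta$, such that for all $z\ge z_0(\eta)$ there is $Z>0$ with the following properties. We have $\log Z\le c_1z^{1-\eta}$, the set $S$ of $z$-smooth integers in $(Z,HZ]$ is non-empty, and $\sigma=\sum_{s\in S}1/s$ satisfies*

$$\int_{vZ}^\infty\Psi(w,z)\,\frac{dw}{w^2}\le C\,v^{\eta-1}\sigma\qquad\text{for all }v>0. \tag{3.1}$$

*Proof. —* Write $\Psi(w)=\Psi(w,z)$. This is a step function that grows no faster than a power of $\log w$. Hence $\Psi(w)w^{-\eta}$ attains its maximum at some $W\ge1$, and

$$\Psi(w)\le\Psi(W)\,(w/W)^\eta\qquad\text{for all }w>0. \tag{3.2}$$

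We take $Z=W/h$. The set $S$ contains the $z$-smooth integers in $(W/h,W]$. By (3.2) there are at least $(1-h^{-\eta})\Psi(W)$ of these, so

$$\sigma\ge(1-h^{-\eta})\,\frac{\Psi(W)}{W}>0.$$

Again by (3.2), the integral in (3.1) is at most

$$\frac{\Psi(W)}{W}\cdot\frac{h^{1-\eta}\,v^{\eta-1}}{1-\eta}\le4v^{\eta-1}\,\frac{\Psi(W)}{W}.$$

This proves (3.1).

To bound $W$ we use Rankin's method with the exponent $\beta=\eta-1/\log z$, which is at least $\eta/2$ for large $z$. Taking $w=1$ in (3.2), we have

$$W^\eta\le\Psi(W)\le W^{\beta}\prod_{p\le z}(1-p^{-\beta})^{-1}.$$

Since $p^{-\beta}\le e\,p^{-\eta}$ for $p\le z$, it follows that

$$\frac{\log W}{\log z}\ll_\eta\sum_{p\le z}p^{-\eta}\ll\frac{z^{1-\eta}}{\log z}.$$

As $Z<W$, the lemma follows. ∎

The second lemma compares consecutive layers of products of the remaining primes. For $y>z$, let $L_j$ be the set of products of exactly $j$ primes from $(z,y]$, repetitions being allowed. Put

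$$g_j=\sum_{u\in L_j}\frac1u,\qquad\lambda=\sum_{z<p\le y}\frac1p.$$

**Lemma 3.2. —** *For every integer $k\ge1$ we have $k\,g_k\le(\lambda+k/z)\,g_{k-1}$.*

*Proof. —* Let $\nu_p(u)$ be the exponent of $p$ in $u$. Then

$$k\,g_k=\sum_{u'\in L_k}\sum_{p}\frac{\nu_p(u')}{u'}=\sum_{u\in L_{k-1}}\frac1u\sum_{z<p\le y}\frac{\nu_p(u)+1}{p}.$$

The inner sum is at most $\lambda+(k-1)/z$. ∎

**Proposition 3.1. —** *Fix $0<\eta<\frac14$ and $H>1$. There is $c=c(\eta,H)>0$ such that the following holds for all sufficiently large $n$. There are real numbers $x\le n^{1-\eta}$ and $y$, with $\log y\sim(\log\log n)/(1-\eta)$, and a non-empty set $A$ of $y$-smooth integers such that*

$$\frac{y}{H^2}\le\frac xa<y\qquad\text{for all }a\in A \tag{3.3}$$

*and*

$$\sum_{a\in A}\frac1a\ge c\,d(A,x)\log n. \tag{3.4}$$

*When $H$ is sufficiently large in terms of $\eta$, we may take $c=1-3\eta$.*

*Proof. —* With $c_1$ as in Lemma 3.1, define $z$, $y$ and $k$ by

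$$c_1z^{1-\eta}=\eta\log n,\qquad y=Hz,\qquad k=\left\lfloor(1-2\eta)\frac{\log n}{\log y}\right\rfloor.$$

Let $Z$, $S$ and $\sigma$ be given by that lemma, so that $Z\le n^\eta$. For each real $x>0$ put

$$A_x=\{\,su:\ s\in S,\ u\in L_{k-1},\ zZ\le x/u<yZ\,\}.$$

The elements of $A_x$ are $y$-smooth and satisfy (3.3). If $A_x$ is non-empty, then $x<Zy^k\le n^{1-\eta}$. We shall find $x$ satisfying (3.4) by averaging with respect to $dx/x$, with the convention $d(\emptyset,x)=0$.

The product $su$ determines $s$ and $u$, and it lies in $A_x$ precisely when $uzZ\le x<uyZ$. Therefore

$$\int_0^\infty\sum_{a\in A_x}\frac1a\ \frac{dx}{x}=\sigma\,g_{k-1}\log H. \tag{3.5}$$

This is positive for large $n$, since $(z,y]$ then contains a prime.

Now consider a multiple $suj\le x$ of an element $su$ of $A_x$. By (3.3) we have $j<y$, and $y<z^2$ for large $n$. So $j$ is either $z$-smooth, or the product of a $z$-smooth integer and one prime from $(z,y]$. In the first case $suj$ is $u$ times a $z$-smooth integer. In the second case it has the form $s'u'$, where $u'\in L_k$ and $s'>Z$ is $z$-smooth. Consequently

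$$M(A_x,x)\le\sum_{\substack{u\in L_{k-1}\\ x/u\ge zZ}}\Psi(x/u,z)\ +\sum_{u'\in L_k}\ \sum_{\substack{Z<s'\le x/u'\\ s'\ z\text{-smooth}}}1.$$

We divide by $x^2$ and integrate, obtaining

$$\int_0^\infty d(A_x,x)\,\frac{dx}{x}\le g_{k-1}\int_{zZ}^\infty\Psi(w,z)\,\frac{dw}{w^2}+g_k\sum_{\substack{s'>Z\\ s'\ z\text{-smooth}}}\frac1{s'}.$$

The last sum is at most $\sigma+\int_{HZ}^\infty\Psi(w,z)\,dw/w^2$. Applying (3.1) with $v=z$ and with $v=H$, we find that

$$\int_0^\infty d(A_x,x)\,\frac{dx}{x}\le\sigma\Big(Cz^{\eta-1}g_{k-1}+(1+CH^{\eta-1})\,g_k\Big). \tag{3.6}$$

By the prime number theorem, $\lambda\sim\log H/\log z$. Also $k/z=o(\lambda)$, because $z\asymp_\eta(\log n)^{1/(1-\eta)}$. Lemma 3.2 therefore gives

$$\frac{g_k}{g_{k-1}}\le\frac{(1+o(1))\log H}{(1-2\eta)\log n}.$$

Since $z^{\eta-1}=c_1/(\eta\log n)$, the ratio of the integral in (3.6) to that in (3.5) is at most $(D+o(1))/\log n$, where

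$$D=\frac{Cc_1}{\eta\log H}+\frac{1+CH^{\eta-1}}{1-2\eta}.$$

Both integrands vanish when $A_x$ is empty. So for any fixed $c$ in $(0,1/D)$ and all large $n$, some non-empty $A_x$ satisfies (3.4).

Finally, $C$ does not depend on $H$ when $H\ge2$. Hence $D\to1/(1-2\eta)$ as $H\to\infty$, which proves the last assertion. ∎

The averaging gives little control over $x$. A dilation moves the example to the prescribed value of $n$.

**Corollary 3.1. —** *Let $\eta$, $H$, $c$ and $y$ be as in Proposition 3.1. For all sufficiently large $n$ and every $T>1$ we have*

$$K(n,Tn)\ge(1-n^{-\eta})\,c\,\log n\cdot\inf_X\frac{\Phi(X,y)}{X},$$

*where $X$ ranges over the interval*

$$(1-n^{-\eta})\,\frac{Ty}{H^2}\le X\le Ty. \tag{3.7}$$

*Proof. —* Take $A$ and $x$ from the proposition, and put $q=\lceil n/x\rceil$ and $x'=n/q$. Then $(1-n^{-\eta})x\le x'\le x$. By (3.3), the elements of the dilate $qA$ are at most $2nH^2/y$, which is at most $n$ for large $n$. Since $M(qA,w)=M(A,w/q)$ for all $w$, we have

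$$K(n,Tn)\ge\frac{d(A,Tx')}{d(A,x')}\ge(1-n^{-\eta})\,\frac{d(A,Tx')}{d(A,x)}.$$

Consider the products $ar$, where $a\in A$ and $r$ has no prime factor up to $y$. They are distinct, because $a$ is the largest $y$-smooth divisor of $ar$. Writing $X_a=Tx'/a$, we deduce that

$$d(A,Tx')\ge\sum_{a\in A}\frac1a\cdot\frac{\Phi(X_a,y)}{X_a}.$$

Each $X_a$ satisfies (3.7) by (3.3). The corollary now follows from (3.4). ∎

*Proof of Theorem 1.1. —* The upper bound in the first formula is Proposition 2.1. For the lower bound, fix $\eta$, and fix $H$ so large that we may take $c=1-3\eta$.

Let $n$ and $T$ tend to infinity. For $X$ in the range (3.7) we have $y=o(X)$ and $\log X/\log y=1+\tau'$, where

$$\tau'=\frac{\log T+O_\eta(1)}{\log y}=(1-\eta+o(1))\,\tau+o(1).$$

In particular, eventually $\tau'\ge0$ and $|\tau'-\tau|\le2\eta(1+\tau)$. By (2.1),

$$\frac{\Phi(X,y)}{X}=\frac{(1-\eta)\,\omega(1+\tau')+o(1)}{\log\log n}.$$

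We substitute this in Corollary 3.1 and let $\eta\to0$. In view of (2.2) and the inequality $\omega\ge\frac12$, this proves the first formula.

For the second formula, the upper bound follows from Proposition 2.1, since $\omega\le1$. The lower bound follows on taking $m=\lfloor n\log\log n\rfloor$, for which $\tau\to0$.

For the third, note that $K(n,m)\to K(n,\infty)$ as $m\to\infty$ with $n$ fixed, because there are only finitely many sets $A$. It therefore suffices to apply the first formula with $m$ growing sufficiently fast in terms of $n$. ∎

*Proof of Theorem 1.2. —* The upper bound is again Proposition 2.1. For the lower bound, apply Corollary 3.1 with $\eta=\frac15$ and $H=T^{1/4}$. When $n$ is large, every $X$ in (3.7) satisfies $T^{1/3}y\le X\le Ty$. The prime number theorem then gives

$$\Phi(X,y)\ge\pi(X)-\pi(y)\gg_T\frac{X}{\log y}\gg\frac{X}{\log\log n},$$

and the theorem follows. ∎

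## 4. Bounds in Terms of the Density

We need one result on divisors in an interval. It is a consequence of a theorem of Ford [5, Theorem 1(v)], in which the exponent of $u$ is $0.086\ldots>\frac1{12}$:

> If $m>10^5$, $100\le Y\le\sqrt m$ and $2Y\le Y^{1+u}\le Y^2$, then the number of integers up to $m$ with a divisor in $(Y,Y^{1+u}]$ is $\ll mu^{1/12}$.

*Proof of Theorem 1.3. —* It suffices to treat finite $m$. We may assume that $\delta\le10^{-5}$, so that $n\ge1/\delta\ge10^5$. Put $t_1=n^{\delta^{12}}$. Let $B$ be as in Section 2, and write each multiple of $A$ up to $m$ in the form $br$ given by Lemma 2.1.

We first count the multiples for which $n/b<\max(2,t_1)$. If $t_1\le2$, their number is at most

$$\sum_{b\in B,\ b>n/2}\frac mb\le2\delta m.$$

If $t_1>2$, each of them has a divisor in $(Y,n]$, where $Y=n/t_1$. Here $n=Y^{1+u}$ with $u\le2\delta^{12}$, and $Y\le\sqrt m$ because $m\ge n^2$. By Ford's theorem their number is again $\ll\delta m$.

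For the remaining $b$ we have $t=n/b\ge\max(2,t_1)$. By (2.1) and Chebyshev's estimates,

$$\Phi(m/b,t)\ll\frac mn\cdot\frac{t}{\log t}\ll\frac mn\,\big(\pi(t)-\pi(t/2)\big).$$

Let $f(w)$ be the number of distinct prime factors of $w$ that exceed $t_1/2$. When $t/2<p\le t$, the integer $w=bp$ lies in $B$ and $p$ is counted by $f(w)$. The pair $(w,p)$ determines $b$, so

$$d(A,m)\ll\delta+\frac1n\sum_{w\in B}f(w). \tag{4.1}$$

Now $2^{f(w)}$ is the number of squarefree divisors of $w$ composed of primes above $t_1/2$. Hence, by Mertens' theorem,

$$\sum_{w\le n}2^{f(w)}\le n\prod_{t_1/2<p\le n}\Big(1+\frac1p\Big)\ll\frac{n\log n}{\log\max(2,t_1)}\le n\,\delta^{-12}.$$

The mean value of $2^f$ on $B$ is therefore $\ll\delta^{-13}$. By Jensen's inequality, the mean value of $f$ on $B$ is $\ll\log(2/\delta)$. Substituting this in (4.1) completes the proof. ∎

We end with the example that limits any improvement of Theorem 1.3. It is of the kind recalled in the introduction. Let $\rho$ be Dickman's function. We use the following standard facts [7, Chapter III.5]: $\Psi(y^v,y)\sim\rho(v)y^v$ as $y\to\infty$, uniformly for $v\ge1$ in a bounded range; $u\rho(u)=\int_{u-1}^u\rho(v)\,dv$; and $\log(1/\rho(u))\sim u\log u$ as $u\to\infty$.

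**Proposition 4.1. —** *Let $0<\delta\le\frac14$ and define $u>2$ by $\rho(u)=\delta$. There are sets $A_n\subseteq[1,n]$ such that*

$$\lim_{n\to\infty}d(A_n,n)=\delta,\qquad\liminf_{n\to\infty}d(A_n,\infty)\ge e^{-\gamma}u\,\delta.$$

*As $\delta\to0$ we have $u\sim\log(1/\delta)/\log\log(1/\delta)$.*

*Proof. —* Put $y=n^{1/u}$ and let $A_n$ be the set of $y$-smooth integers in $(n/y,n]$. A multiple $aj\le n$ of an element $a\in A_n$ has $j<y$, and so lies in $A_n$ itself. Thus $d(A_n,n)=|A_n|/n\to\rho(u)$.

On the other hand, the integers whose largest $y$-smooth divisor is $a$ have density $a^{-1}\prod_{p\le y}(1-1/p)$. By partial summation,

$$\sum_{a\in A_n}\frac1a=\int_{n/y}^{n}\Psi(w,y)\,\frac{dw}{w^2}+O(1)=\big(u\rho(u)+o(1)\big)\log y.$$

Mertens' theorem now gives $d(A_n,\infty)\ge e^{-\gamma}u\rho(u)+o(1)$. The last assertion follows from $\log(1/\rho(u))\sim u\log u$. ∎
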